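\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Regularization effect in $\mathbb{L}^1$ in high dimension]{Integrated log-Hessian bounds and the regularization effect in $\mathbb{L}^1$ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gozlan, Li, Madiman, Roberto and Samson proved Talagrand's regularization effect in dimension 1 for three families of Markov semi-groups, and left open whether it is dimension free. We answer this question for all three. For a diffusion on $\R^n$ whose potential has a bounded Hessian, the effect holds if and only if the invariant measure satisfies a logarithmic Sobolev inequality. Our bound is then dimension free, and optimal in all its parameters up to a universal factor. The effect is also dimension free for all Laguerre semi-groups. For $n$ independent $M/M/\infty$ queues it is not, and the gain over Markov's inequality at level $t$ has the exact order $\min(1,\sqrt{\log\log(nt)/\log t})$. The main new tool is an integrated log-Hessian bound that involves no third derivative of the potential.
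\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has three goals. The first is to prove the analogue of Talagrand's convolution conjecture for diffusions on $\R^n$ with bounded Hessian, under a necessary and sufficient condition. The second is to disprove it for systems of $M/M/\infty$ queues, and to find the bound that replaces it. The third is to prove it for the Laguerre semi-groups.

\medskip

We begin with the conjecture and its history. Let $(P_s)_{s\ge0}$ be a Markov semi-group with reversible probability measure $\mu$. A \emph{density} is a function $f\geq0$ with $\int f\,d\mu=1$. Put
\[
S_s(t):=t\sup_{f\text{ density}}\mu(\{P_sf\ge t\}),\qquad s>0,\ t>1 .
\]
Markov's inequality gives $S_s(t)\le1$. For the noise semi-group on $\{-1,1\}^n$, Talagrand \cite{Tal89} conjectured that
\begin{equation}\label{eq:tal}
S_s(t)\le \frac{K_s}{\sqrt{\log t}},\qquad t>1,
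\end{equation}
with $K_s$ independent of $n$. The Gaussian version was studied in \cite{BBBOW13} and proved by Eldan and Lee \cite{EL18} and Lehec \cite{Leh16}. On the cube, Chen \cite{Che25} obtained \eqref{eq:tal} up to a power of $\log\log t$. After a refinement by Xiang and Zhang \cite{XZ26}, Lu, Guo and Fang \cite{LGF26} proved the conjecture. Shaposhnikov \cite{Sha26} then gave short martingale proofs in both settings, with $K_s$ of order $s^{-1/2}$ for small $s$. Marsh \cite{Mar26} extended \eqref{eq:tal} to tensor powers of any irreducible chain on a finite set, with a constant depending on the chain.

The proofs in \cite{EL18,Leh16} combine two facts:
\begin{itemize}
\item[(1)] a lower bound $\Hess\log P_sf\ge-\beta_s\,\mathrm{Id}$, uniform in $f$;
\item[(2)] a deviation bound of order $1/(t\sqrt{\log t})$ for densities whose log-Hessian is bounded below.
\end{itemize}
Gozlan, Li, Madiman, Roberto and Samson \cite{GLMRS23}, building on \cite{GMRS19}, examined these facts for other semi-groups (see also \cite{CL25} for (1) in the case of queues, and \cite{BK26} for non-local operators). In dimension 1 they proved \eqref{eq:tal} for the operator $f''-h'f'$. Their potential $h$ is symmetric, satisfies $0<c\le h''\le C$, and obeys further conditions involving four derivatives. They also proved \eqref{eq:tal} for the Laguerre semi-groups on $(0,\infty)$, and a bound of order $\sqrt{\log\log t/\log t}$ for one $M/M/\infty$ queue. They left open the higher dimensional problem in the three cases, as well as a dimension free form of (2) for non-Gaussian measures. To our knowledge these questions have remained open, apart from the cases that reduce to the Gaussian one.

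\medskip

Our results are the following.

In Section \ref{sec:diff} we consider $\Delta-\nabla h\cdot\nabla$ on $\R^n$. If $\nabla h$ is $C$-Lipschitz and $e^{-h}dx$ satisfies a logarithmic Sobolev inequality with constant $c$, then
\[
S_s(t)\le 350\sqrt{\frac{C+1/s}{c\log t}} .
\]
No convexity, symmetry or product structure is assumed. The same proof gives (2) in every dimension. We show that the bound is optimal up to the factor $350$, that the logarithmic Sobolev inequality is necessary, and that uniform convexity cannot replace the bound on the Hessian.

In Section \ref{sec:mmi} we determine the order of $\sup_{t'\geq t}S_s(t')$ for $n$ independent queues, jointly in $n$ and $t$. It turns out that $\liminf_{n\to\infty}S_s(t)\ge1/e$ for all $s$ and $t$. Hence the theorem of \cite{Mar26} does not extend to countable state spaces.

In Section \ref{sec:lag} we prove \eqref{eq:tal} for the Laguerre semi-groups with arbitrary positive parameters. The table compares our bounds on $S_s(t)$ with those of \cite{GLMRS23}, omitting constants.

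\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & Diffusions & $M/M/\infty$ & Laguerre\\
\hline
$n=1$, \cite{GLMRS23} & $\frac1{\sqrt{\log t}}$ (special $h$) & $\sqrt{\frac{\log\log t}{\log t}}$ & $\frac1{\sqrt{\log t}}$\\
\hline
all $n$, this paper & $\frac1{\sqrt{\log t}}$ & $\min\Big(1,\sqrt{\frac{\log\log (nt)}{\log t}}\Big)$ & $\frac1{\sqrt{\log t}}$\\
\hline
dimension free gain & yes & no & yes\\
\hline
\end{tabular}
\end{center}

\medskip

The three upper bounds share a scheme. We pair a level set of $P_sf$ with a truncated logarithm, and bound the pairing by an entropy dissipation and a variance. This is a semi-group counterpart of the martingale argument of \cite{Sha26}, and the truncation plays the role of the stopped drift in \cite{EL18,Leh16}. The sign property \eqref{eq:sandwich} of edges that cross a level is used on the cube in \cite{Sha26}, and conditioning on the starting point of the process appears in \cite{Che25}. What is new here is the variance bound in each setting, together with the examples. For diffusions, the representation of $\Hess\log P_sf$ in \cite{GLMRS23} involves four derivatives of $h$. We replace (1) by an integrated inequality (Proposition \ref{prop:hess}) that needs only two.

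\section{Diffusion semi-groups}\label{sec:diff}

Let $h\colon\R^n\to\R$ be a $\mathcal C^1$ function such that $\mu=e^{-h}dx$ is a probability measure. Let $(P_s)_{s\geq0}$ be the semi-group of $L=\Delta-\nabla h\cdot\nabla$, that is, of the diffusion $dX_r=\sqrt2\,dB_r-\nabla h(X_r)\,dr$. Our assumptions are
\begin{gather}
|\nabla h(x)-\nabla h(y)|\le C|x-y|,\qquad x,y\in\R^n,\label{eq:lip}\\
\Ent_\mu(g^2)\le\frac2c\int|\nabla g|^2d\mu\qquad\text{for all smooth } g. \label{eq:lsi}
\end{gather}

\begin{thm}[Regularization effect]\label{thm:main}
Under \eqref{eq:lip} and \eqref{eq:lsi}, every density $f$ satisfies
\[
\mu(\{P_sf\ge t\})\le 350\sqrt{\frac{C+1/s}{c}}\;\frac1{t\sqrt{\log t}},\qquad s>0,\ t>1 .
\]
\end{thm}

\begin{thm}[Deviation bound]\label{thm:dev}
Under \eqref{eq:lip} and \eqref{eq:lsi}, every positive $\mathcal C^2$ density $f$ with $\Hess\log f\ge-\beta\,\mathrm{Id}$, $\beta\geq0$, satisfies
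\[
\mu(\{f\ge t\})\le 350\sqrt{\frac{C+\beta}{c}}\;\frac1{t\sqrt{\log t}},\qquad t>1 .
\]
\end{thm}

In \cite{GLMRS23} the last bound is proved for $n=1$ and symmetric $h$ with $c\le h''\le C$, with the constant $(C+\beta)/c$.

\begin{ex}
By the Bakry--\'Emery criterion, both theorems apply whenever $c\,\mathrm{Id}\le\Hess h\le C\,\mathrm{Id}$. Recall also that \eqref{eq:lsi} tensorizes, and that adding a bounded function $v$ to $h$ costs at most a factor $e^{-\operatorname{osc}v}$ in $c$ (Holley--Stroock); see \cite[Chapter 5]{BGL14}. So the theorems apply to $h(x)=\sum_i(x_i^2/2+\cos x_i)+\mathrm{const}$, with $C=2$ and $c=e^{-2}$. This example was left open in \cite{GLMRS23}, even for $n=1$.
\end{ex}

\begin{thm}[Optimality]\label{thm:opt}
\leavevmode
\begin{itemize}
\item[(i)] Let $0<c\le C$, $s>0$, $A:=\sqrt{(C+1/s)/c}$ and $t\ge\max(2,A)$. There is a potential $h$ on $\R$, with $h'$ Lipschitz and $c\le h''\le C$ a.e., for which
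\[
S_s(t)\ge\frac1{40}\min\Big(1,\frac A{\sqrt{\log t}}\Big).
\]
\item[(ii)] If \eqref{eq:lip} holds, and \eqref{eq:tal} holds for some $s>0$ and some constant $K_s$, then \eqref{eq:lsi} holds for some $c>0$.
\end{itemize}
\end{thm}

Taking $C=c\log t$ in (i) gives $S_s(t)\ge1/40$ for large $t$. So there is no uniform gain over Markov's inequality in the class $h''\ge c$. The constant $c$ that we obtain in (ii) depends on $h$.

We now state the substitute for (1). Let $\mathcal C_b^\infty$ denote the smooth functions that are bounded together with all their derivatives. We call $h$ \emph{regular} if it satisfies \eqref{eq:lip} and \eqref{eq:lsi} and the entries of $\Hess h$ belong to $\mathcal C_b^\infty$. We call a density $u$ \emph{regular} if $u\in\mathcal C_b^\infty$ and $\inf u>0$. For regular $h$, the derivatives of the stochastic flow are bounded on bounded time intervals, so $P_r$ preserves $\mathcal C_b^\infty$, with bounds locally uniform in $r$. Since $\mu$ has moments of all orders, this justifies the differentiations and integrations by parts below.

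Say that a regular density $u$ satisfies $(\mathrm D_\Lambda)$ if, for all $g\in\mathcal C_b^\infty$,
\[
\int\big\langle(\Hess h-\Hess\log u)\nabla g,\nabla g\big\rangle\,u\,d\mu\le\int\big(\|\Hess g\|_{HS}^2+\Lambda|\nabla g|^2\big)\,u\,d\mu .
\]

\begin{prop}[Integrated log-Hessian bound]\label{prop:hess}
Let $h$ and $f$ be regular, with $\Hess\log f\ge-\beta\,\mathrm{Id}$ and $\beta\geq0$. For all $r\ge0$, $P_rf$ satisfies $(\mathrm D_\Lambda)$ with $\Lambda=7C+\beta/(1+\beta r)$. In particular, it does so with $\Lambda=7C+1/r$, whatever $\beta$ is.
\end{prop}

The proof is deferred to Section \ref{ss:hess}.

\subsection{A duality lemma}\label{ss:dual}

Given $\eta>1$ and $m>0$, set
\begin{equation}\label{eq:theta}
\theta(z):=\log\frac{\eta+e^mz}{\eta+z},\qquad \Theta(z):=\int_0^z\theta,\qquad z\ge0 .
\end{equation}
The function $\theta$ is increasing and concave, $z^2\theta'(z)$ is increasing, and
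\[
0\le\theta(z)\le\min(m,e^mz/\eta),\qquad z\theta'(z)\le1,\qquad \theta(\eta)\ge m-\log2 .
\]
Fix a smooth non-decreasing function $\kappa$, equal to $0$ on $[0,\eta]$ and to $\eta$ on $[2\eta,\infty)$. To a regular density $u$ we associate
\[
u_r:=P_ru,\qquad w:=\kappa(u),\qquad \phi:=\int_0^u\frac{\kappa'(z)}z\,dz,\qquad\varepsilon:=\int w\,d\mu .
\]
Then
\begin{equation}\label{eq:w}
\nabla w=u\nabla\phi,\qquad 0\le\phi\le1,\qquad \eta\,\mu(\{u\ge2\eta\})\le\varepsilon\le1 .
\end{equation}
Write $\Gamma(g,g')=\nabla g\cdot\nabla g'$ and $\Gamma(g)=\Gamma(g,g)$. The next lemma uses only the symmetry of $L$ and the chain rule, and will be used again in Section \ref{sec:lag}.

\begin{lem}\label{lem:dual}
For all $T>0$,
\begin{gather}
(m-1)\varepsilon\le\int\theta(u_T)P_Tw\,d\mu+2\int_0^T\!\!\int\Gamma(\theta(u_r),P_rw)\,d\mu\,dr,\label{eq:dual1}\\
\int_0^T\!\!\int\Gamma(\theta(u_r))\,u_r\,d\mu\,dr\le m.\label{eq:dual2}
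\end{gather}
\end{lem}

\begin{proof}
By concavity, $\theta'(u_r)Lu_r\ge L\theta(u_r)$. Hence
\[
\frac d{dr}\int\theta(u_r)P_rw\,d\mu\ge-2\int\Gamma(\theta(u_r),P_rw)\,d\mu .
\]
Since $\theta(u)\ge m-1$ on $\{w>0\}$, this gives \eqref{eq:dual1}. Next,
\[
\int \Gamma(\theta(u_r))\,u_r\,d\mu\le\int\theta'(u_r)\Gamma(u_r)\,d\mu=-\frac d{dr}\int\Theta(u_r)\,d\mu ,
\]
and \eqref{eq:dual2} follows from $0\le\Theta(z)\le mz$.
\end{proof}

\subsection{Deviation bounds and the regularization effect}\label{ss:proof}

Let $h$ and $u$ be regular. Put $\nu_r=u_r\mu$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\mathbb L^2(\nu_r)$, the value of $r$ being clear from the context. Set
\[
H=\Hess h,\qquad V=\Hess\log u_r,\qquad L_r=L+\nabla\log u_r\cdot\nabla,\qquad \D=\partial_r+L .
\]
Operators act on vector fields coordinatewise. The operator $L_r$ is symmetric in $\mathbb L^2(\nu_r)$. Bochner's formula for $\nu_r$ reads
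\begin{equation}\label{eq:boch}
\|L_rg\|^2=\|\Hess g\|^2+\langle(H-V)\nabla g,\nabla g\rangle .
\end{equation}
Thus $u_r$ satisfies $(\mathrm D_\Lambda)$ if and only if, for all $g\in\mathcal C_b^\infty$,
\begin{equation}\label{eq:R}
\mathcal R_r(g):=\|L_rg\|^2-2\|\Hess g\|^2\le\Lambda\|\nabla g\|^2 .
\end{equation}

For time dependent functions we have
\[
\frac d{dr}\int F\,d\nu_r=\int\D F\,d\nu_r,\quad \D(FG)=F\D G+G\D F+2\nabla F\cdot\nabla G,\quad \D\nabla F=\nabla\D F+H\nabla F .
\]
Let $g=g_r$ solve $\D g=-b$. Write $Z=\nabla g$, with coordinates $Z_i$, and
\[
N_0=\|\nabla g\|^2,\qquad N_1=\|\Hess g\|^2,\qquad N_2=\sum_i\|\Hess Z_i\|^2 .
\]
Then $\D Z=F:=HZ-\nabla b$ and $\D\nabla Z_i=\nabla F_i+H\nabla Z_i$. Integrating the term with $\nabla F_i$ by parts, we get
\begin{equation}\label{eq:N}
N_0'=2N_1+2\langle Z,F\rangle,\qquad N_1'\ge2N_2-2CN_1-2\langle L_rZ,F\rangle .
\end{equation}

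\begin{prop}\label{prop:dev}
Let $h$ and $u$ be regular and $\Lambda\ge7C$. If $u_r$ satisfies $(\mathrm D_\Lambda)$ for every $r\ge0$, then $t\,\mu(\{u\ge t\})\le132\sqrt{\Lambda/(c\log t)}$ for all $t>1$.
\end{prop}

\begin{proof}
First note that $c\le C$. Indeed, \eqref{eq:lsi} implies the Poincar\'e inequality, so $\Var_\mu(x_1)\le1/c$. On the other hand $1=\operatorname{Cov}_\mu(x_1,\partial_1h)^2\le\Var_\mu(x_1)\int\partial_1^2h\,d\mu$. By Markov's inequality we may therefore assume $t\ge4$. We use Section \ref{ss:dual} with
\[
\eta=t/2,\qquad T=1/\Lambda,\qquad m=\tfrac12\tanh(cT/2)\log\eta\ \ge\ \frac{c\log t}{12\Lambda}.
\]
By \eqref{eq:w} it suffices to prove $\varepsilon\le19/\sqrt m$, and we may assume $m\ge2$.

\smallskip
\emph{The first term of \eqref{eq:dual1}.} Let $p=1+e^{-cT}$. By Gross's theorem \cite[Chapter 5]{BGL14}, \eqref{eq:lsi} implies that $P_T$ is a contraction from $\mathbb L^p(\mu)$ to $\mathbb L^{p/(p-1)}(\mu)$. We have $\int w^pd\mu\le\eta^{p-1}$ and $\int\theta(u_T)^pd\mu\le m^{p-1}e^m/\eta$. Since $2/p-1=\tanh(cT/2)$, H\"older's inequality gives
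\[
\int\theta(u_T)P_Tw\,d\mu\le\eta^{1-2/p}\,m^{1-1/p}\,e^{m/p}\le\sqrt m\,e^{-m}\le1 .
\]

\emph{The second term.} Let $b_r=\theta(u_r)$ and $g_r=\int_r^TP_{\tau-r}b_\tau\,d\tau$, so that $\D g=-b$ and $g_T=0$. By symmetry of $P_r$ and \eqref{eq:w},
\[
\int_0^T\!\!\int\Gamma(b_r,P_rw)\,d\mu\,dr=\int\nabla g_0\cdot\nabla w\,d\mu=-\int\phi\,L_0g_0\,d\nu_0\le\|L_0g_0\| .
\]
Put $E(r)=2N_1+\Lambda N_0$. By \eqref{eq:R}, $\|L_0g_0\|^2\le E(0)$. Applying \eqref{eq:R} to each $Z_i$ gives $\|L_rZ\|^2\le2N_2+\Lambda N_1$. So \eqref{eq:N} yields
\[
2N_1'\ge-(4C+2\Lambda)N_1-2\|F\|^2,\qquad \Lambda N_0'\ge2\Lambda N_1-\Lambda^2N_0-\|F\|^2 .
\]
Adding these, and using $\|F\|^2\le2C^2N_0+2\|\nabla b\|^2$ and $C\le\Lambda/7$, we obtain
\[
E'\ge-\tfrac98\Lambda E-6\|\nabla b\|^2 .
\]
Since $E(T)=0$, Gronwall's lemma and \eqref{eq:dual2} give $E(0)\le6e^{9/8}m\le19m$.

\smallskip
Now \eqref{eq:dual1} reads $(m-1)\varepsilon\le1+2\sqrt{19m}$. As $m\geq2$, this implies $\varepsilon\le19/\sqrt m$.
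\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:dev}]
For regular $h$ and $f$, combine Propositions \ref{prop:hess} and \ref{prop:dev}. Take $u=P_sf$ and $\Lambda=7C+1/s$ in the first case, and $u=f$ and $\Lambda=7C+\beta$ in the second. The bounds are continuous in $t$, so they pass to limits in measure. It remains to remove the regularity assumptions.

Convolve $h$ with a smooth even probability density supported in the ball of radius $\delta$. This preserves \eqref{eq:lip}, and changes $h$ by at most $C\delta^2/2$ and $\nabla h$ by at most $C\delta$. After normalization the new potential is regular, with $ce^{-C\delta^2}$ in place of $c$. Let $\delta\to0$. The ratio of the two invariant measures tends to $1$ uniformly. Driving both diffusions by the same Brownian motion shows that $P_sf$ converges uniformly when $f$ is regular. So both theorems hold for general $h$ and regular $f$.

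Regular densities are dense among densities in $\mathbb L^1(\mu)$, which proves Theorem \ref{thm:main}. For Theorem \ref{thm:dev} we may assume $\beta>0$. Write the convex function $\log f+\beta|x|^2/2$ as the supremum of a sequence of affine functions $\ell_j$, and put
\[
f_k=\Big(e^{-k^2}+\sum_{j\le k}e^{k(\ell_j(x)-\beta|x|^2/2)}\Big)^{1/k}.
\]
Then $f_k\in\mathcal C_b^\infty$, $\inf f_k>0$ and $\Hess\log f_k\ge-\beta\,\mathrm{Id}$. Also $f_k\le2(1+f)$ and $f_k\to f$ pointwise. We conclude by normalizing $f_k$ and letting $k\to\infty$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:opt} (i)]
Let $\sigma^2=(1-e^{-2Cs})/C$, so that $C\sigma^2\le1$ and $A^2/3\le1/(c\sigma^2)\le A^2$. For $a\ge0$ put
\[
h(x)=\frac c2x^2+\frac{C-c}2(x-a)_+^2+\log Z_a .
\]
The normalizing constant satisfies $\sqrt{\pi/(2c)}\le Z_a\le\sqrt{2\pi/c}$. On $(a,\infty)$ we have $h'(x)=C(x-x_*)$, with $x_*=a-ca/C\le a$. Start the diffusion at $x_0=x_*+e^{Cs}(a-x_*+\sigma)$. Until it hits $a$, it coincides with
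\[
x_*+e^{-Cr}(x_0-x_*+\widetilde B_{\tau(r)}),\qquad \tau(r)=(e^{2Cr}-1)/C,
\]
where $\widetilde B$ is a Brownian motion. Note that $\sqrt{\tau(s)}=e^{Cs}\sigma$. If $\widetilde B>-\sqrt{\tau(s)}$ on $[0,\tau(s)]$, the diffusion stays above $a$ up to time $s$.

Let $\varphi$ be the standard Gaussian density. By the reflection principle, for $y\in[0,1]$ the Lebesgue density of $X_s$ at $a+\sigma+\sigma y$ is at least
\[
\frac{\varphi(y)-\varphi(y+2)}\sigma\ge\frac{\varphi(1)(1-e^{-2})}\sigma>\frac1{5\sigma}.
\]
The lower bound $1/(5\sigma)$ persists if $X_0$ is uniform on a small interval to the right of $x_0$. So there is a density $f$ such that
\[
P_sf\ge t(a):=\frac{e^{h(a+\sigma)}}{5\sigma}\qquad\text{on } I=[a+\sigma,a+2\sigma].
\]
The function $t(a)$ is continuous, $t(0)\le A$, and $t(a)\ge e^{ca^2/2}/4$. Choose $a$ with $t(a)=t$. Then $ca^2\le6\log t$, so $\sigma ca\le\sqrt{18\log t}/A$. Since $\sigma h'\le\sigma ca+2$ on $I$,
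\[
S_s(t)\ge t\mu(I)\ge\frac15\int_0^1e^{-(\sigma ca+2)y}dy\ge\frac1{5(3+\sigma ca)} ,
\]
which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt} (ii)]
Constants in this proof depend on $n,C,s,K_s$. For every $x$, we have $h\le h(x)+C/2$ on half of the ball $B(x,1)$. Since $\mu$ is finite, $h$ tends to $+\infty$ at infinity.

Fix $x$, and let $y$ be the point that the flow of $-\nabla h$ carries to $x$ in time $s$. Let $f\mu$ be the uniform law on $B(y,1)$, and let $u=P_sf$. By Gronwall's lemma there is a ball $D=B(x,R)$, with $R$ independent of $x$, such that $\int_Du\,d\mu\ge3/4$. For a fixed Brownian path, the map $X_0\mapsto X_s$ has an $e^{Cs}$-Lipschitz inverse. Hence $ue^{-h}\le M$, with $M$ independent of $x$.

On $D$ we have $|h-h(x)|\le\omega:=R|\nabla h(x)|+CR^2/2$. Put $t_0=e^{h(x)-\omega}/(4|D|)$ and $t_1=Me^{h(x)+\omega}$. If $t_0>1$, then \eqref{eq:tal} gives
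\[
\frac34\le\int_0^{t_1}\mu(D\cap\{u>t\})\,dt\le\frac14+K_s\frac{\log(t_1/t_0)}{\sqrt{\log t_0}} .
\]
So in all cases $\log t_0\le4K_s^2\log^2(t_1/t_0)$. This means that
\begin{equation}\label{eq:PL}
h\le M'(1+|\nabla h|^2)\qquad\text{on }\R^n .
\end{equation}

We finish with the classical ground state transform. Let $g$ be smooth and compactly supported with $\int g^2d\mu=1$, and let $\psi=ge^{-h/2}$. Then
\[
\int|\nabla g|^2d\mu=\int\Big(|\nabla\psi|^2+\big(\tfrac14|\nabla h|^2-\tfrac12\Delta h\big)\psi^2\Big)dx,\qquad \Ent_\mu(g^2)=\int(\log\psi^2+h)\psi^2dx .
\]
Use $|\Delta h|\le nC$, \eqref{eq:PL} and the Euclidean logarithmic Sobolev inequality $\int\psi^2\log\psi^2\le\frac1\pi\int|\nabla\psi|^2$. We get the defective inequality $\Ent_\mu(g^2)\le M''(1+\int|\nabla g|^2d\mu)$. Moreover $\frac14|\nabla h|^2-\frac12\Delta h$ tends to infinity, so $L$ has discrete spectrum and $\mu$ satisfies a Poincar\'e inequality. A defective logarithmic Sobolev inequality and a Poincar\'e inequality together imply \eqref{eq:lsi} \cite[Proposition 5.1.3]{BGL14}.
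\end{proof}

\subsection{The integrated log-Hessian bound}\label{ss:hess}

We keep the notation of Section \ref{ss:proof}, with $u=f$.

\begin{lem}\label{lem:Q}
If $\D g=0$, then $\frac d{dr}\|L_rg\|^2=2\|L_rZ-HZ\|^2-2\|VZ\|^2$.
\end{lem}

\begin{proof}
Let $v=\log u_r$ and $q=L_rg=Lg+\nabla v\cdot Z$. From $\partial_rv=Lv+|\nabla v|^2$ we get $\D\nabla v=2L_r\nabla v-H\nabla v$. Also $\D Lg=0$ and $\D Z=HZ$. The terms containing $H$ cancel in $\D q$, and we find
\[
\D q=2\sum_i\big(Z_i\,L_r\partial_iv+\nabla Z_i\cdot\nabla\partial_iv\big).
\]
Integrating by parts gives $\langle q,\D q\rangle=-2\langle\nabla q,VZ\rangle$. Therefore
\[
\frac d{dr}\|q\|^2=2\|\nabla q\|^2-4\langle\nabla q,VZ\rangle=2\|\nabla q-VZ\|^2-2\|VZ\|^2 .
\]
Finally, $\nabla q=L_rZ-HZ+VZ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hess}]
Let $\Lambda_0(r)=7C+\beta/(1+\beta r)$ and fix $T>0$. For $M\ge1$, let $(\mathrm A_M)$ be the statement that $u_r$ satisfies $(\mathrm D_{M\Lambda_0(r)})$ for all $r\le T$. Since $V$ is bounded on $[0,T]\times\R^n$, $(\mathrm A_M)$ holds for large $M$. So it suffices to prove that $(\mathrm A_{2M})$ implies $(\mathrm A_M)$.

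Assume $(\mathrm A_{2M})$ and write $\Lambda=M\Lambda_0$. Note that $\Lambda\ge7C$ and $\Lambda'\ge-\Lambda^2$. Fix $s\le T$ and $g_s\in\mathcal C_b^\infty$. For $r\le s$, let $g_r=P_{s-r}g_s$ and $\mathcal R=\mathcal R_r(g_r)$.

We differentiate $\mathcal R$ using Lemma \ref{lem:Q} and \eqref{eq:N} with $F=HZ$. Thanks to the coefficient $2$ in \eqref{eq:R}, the two terms $\langle L_rZ,HZ\rangle$ cancel. This is what removes the third derivatives of $h$. We are left with
\begin{equation}\label{eq:Rprime}
\mathcal R'\le2\sum_i\mathcal R_r(Z_i)+4CN_1+2C^2N_0-2\|VZ\|^2 .
\end{equation}
By $(\mathrm A_{2M})$, $\sum_i\mathcal R_r(Z_i)\le2\Lambda N_1$. By \eqref{eq:boch}, $-\langle VZ,Z\rangle=\mathcal R+N_1-\langle HZ,Z\rangle$. Hence
\[
\|VZ\|^2\ge-2\Lambda\langle VZ,Z\rangle-\Lambda^2N_0\ge2\Lambda(\mathcal R+N_1)-(2C\Lambda+\Lambda^2)N_0 .
\]
Inserting both bounds in \eqref{eq:Rprime} gives
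\[
\mathcal R'\le-4\Lambda\mathcal R+4CN_1+2(C+\Lambda)^2N_0 .
\]
Let $Y=\mathcal R-\Lambda N_0$. Since $N_0'\ge2N_1-2CN_0$ and $-\Lambda'\le\Lambda^2$,
\[
Y'\le-4\Lambda Y+(4C-2\Lambda)N_1+(2C^2+6C\Lambda-\Lambda^2)N_0\le-4\Lambda Y .
\]
At time $0$ we have $H-V\le(C+\beta)\mathrm{Id}$, so $Y(0)\le0$. Hence $Y(s)\le0$, which is $(\mathrm A_M)$.
\end{proof}

\section{The $M/M/\infty$ semi-group}\label{sec:mmi}

\subsection{Setting and main result}

Fix $\rho>0$. On $\N^n$, where $\N=\{0,1,\dots\}$, consider the generator
\[
Lg(x)=\sum_{i=1}^n\Big(x_i\big(g(x-e_i)-g(x)\big)+\rho D_ig(x)\Big),\qquad D_ig(x):=g(x+e_i)-g(x).
\]
It is reversible for $\mu=\pi_\rho^{\otimes n}$, where $\pi_\lambda$ is the Poisson law of mean $\lambda$. Put $p=e^{-s}$ and $q=1-p$. The law at time $s$ of the process started at $y$ is
\[
\nu^y=\bigotimes_i\big(\mathcal B(y_i,p)*\pi_{\rho q}\big),
\]
where $\mathcal B$ denotes the binomial law. By reversibility, $(P_sf)\mu=\sum_yf(y)\mu(y)\nu^y$.

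\begin{thm}\label{thm:mmi}
There are $c_1,c_2>0$, depending only on $\rho$ and $s$, such that for all $n\ge1$ and $t\ge16$,
\[
c_1\psi_n(t)\le\sup_{t'\ge t}S_s(t')\le c_2\psi_n(t),\qquad\text{where }\ \psi_n(t):=\min\Big(1,\sqrt{\frac{\log\log(nt)}{\log t}}\Big).
\]
Moreover, $\liminf_{n\to\infty}S_s(t)\ge1/e$ for every $s>0$ and $t>1$.
\end{thm}

The upper bound for $n=1$ is that of \cite{GLMRS23}. In high dimension, the gain over Markov's inequality tends to zero only at levels $t$ that exceed every power of $\log n$.

\subsection{The regularization effect}

\begin{prop}\label{prop:K}
Let $f$ be a density supported in $\{0,\dots,K\}^n$, and let $R=1+K/(\rho q)$. For $\eta\ge8$,
\[
\eta\,\mu(\{P_sf\ge\eta\})\le\frac3q\sqrt{\frac{q^{-2}+\log R}{\log\eta}} .
\]
\end{prop}

\begin{proof}
Let $u=P_sf$, $\phi=\mathbf 1_{\{u\ge\eta\}}$ and $\varepsilon=\eta\int\phi\,d\mu$. Differentiating the generating function of $\nu^y$ gives
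\[
(x_i+1)\nu^y(x+e_i)=\rho q\,\nu^y(x)+py_i\,\nu^{y-e_i}(x).
\]
Since $q\nu^{y-e_i}\le\nu^y$, it follows that
\begin{equation}\label{eq:ratio}
qu(x)\le u(x+e_i)\le Ru(x).
\end{equation}
Under $\P$, let $(N_r)_{r\in[0,1]}$ have independent coordinates that are Poisson processes of rate $\rho$, so that $N_1$ has law $\mu$. Put
\[
U_r(x)=\E[u(N_1)\,|\,N_r=x],\qquad W_r(x)=\eta\,\E[\phi(N_1)\,|\,N_r=x].
\]
Both are annihilated by $\partial_r+\rho\sum_iD_i$, and $U_r$ satisfies \eqref{eq:ratio}. We evaluate these functions at $N_r$ without mentioning it, and write $U_i^+=U_r(N_r+e_i)$ and $\bar U_i=\max(U,U_i^+)$.

Take $\theta$ as in \eqref{eq:theta}, with $m=\log\eta$. By concavity,
\[
\Big(\partial_r+\rho\sum_iD_i\Big)\big(\theta(U)W\big)\le\rho\sum_iD_i\theta(U)\,D_iW .
\]
Since $\theta(\eta)\ge\log(\eta/2)$ and $\theta(1)\le\log2$, Dynkin's formula and the Cauchy--Schwarz inequality give
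\begin{equation}\label{eq:IJ}
\varepsilon\log(\eta/4)\le\sqrt{\mathcal I_1\mathcal I_2},
\end{equation}
where
\[
\mathcal I_1=\rho\int_0^1\E\sum_i\bar U_i\,(D_i\theta(U))^2dr,\qquad\mathcal I_2=\rho\int_0^1\E\sum_i\frac{(D_iW)^2}{\bar U_i}\,dr .
\]

\emph{Bound on $\mathcal I_1$.} Let $B(a,b)=\int_a^b(\theta(z)-\theta(a))\,dz$. Dynkin's formula for $\Theta(U)$ gives
\[
\rho\int_0^1\E\sum_iB(U,U_i^+)\,dr\le\log\eta .
\]
Suppose $a<b\le Ra$. Then $B(a,b)\ge\frac12(b-a)(\theta(b)-\theta(a))$ by concavity, and $\theta(b)-\theta(a)\le\log(b/a)$. So
\[
b(\theta(b)-\theta(a))^2\le2\,\frac{b\log(b/a)}{b-a}\,B(a,b)\le2(1+\log R)B(a,b).
\]
Suppose $qa\le b<a$. Then $B(a,b)\ge\frac12\theta'(a)(a-b)^2$. Also $\theta(a)-\theta(b)\le\theta'(a)(a-b)/q$, because $z^2\theta'(z)$ increases. So $a(\theta(a)-\theta(b))^2\le2q^{-2}B(a,b)$. Altogether,
\[
\mathcal I_1\le2(q^{-2}+\log R)\log\eta .
\]

\emph{Bound on $\mathcal I_2$.} Checking the cases $D_i\phi=\pm1$, we see that
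\begin{equation}\label{eq:sandwich}
u\,D_i\phi\le\eta D_i\phi\le u(\cdot+e_i)\,D_i\phi .
\end{equation}
Hence $G_i\le D_iW\le G_i^+$, where
\[
G_i=\E[u(N_1)D_i\phi(N_1)\,|\,N_r],\qquad G_i^+=\E[u(N_1+e_i)D_i\phi(N_1)\,|\,N_r].
\]
It follows that
\begin{equation}\label{eq:GG}
\frac{(D_iW)^2}{\bar U_i}\le\frac{G_i^2}U+\frac{(G_i^+)^2}{U_i^+}.
\end{equation}

We realize $\Q=u(N_1)\P$ on a larger space. Draw $y$ with law $f\mu$, and give each of the $y_i$ customers of queue $i$ an independent mark, uniform on $[0,1/p]$. Let the $i$-th coordinate of $N_r$ be the number of these marks in $[0,r]$, plus an independent Poisson process of rate $\rho q$. Then $N_1$ has law $u\mu$, and given $N_1$ the jump times are independent and uniform, as required.

Let $\mathcal G_r$ record $y$ and both kinds of jumps up to time $r$. Let $z_i$ be the number of marks of queue $i$ beyond $r$. These produce jumps at rate $\lambda_i=z_ip/(1-pr)$. Given $\mathcal G_r$, the coordinates of $N_1-N_r$ are independent, with laws
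\[
\mathcal B(z_i,p_r)*\pi_{\rho q(1-r)},\qquad p_r=\frac{p(1-r)}{1-pr}\le p .
\]
Let $a_i=\E_\Q[D_i\phi(N_1)\,|\,\mathcal G_r]$. Let $a_i'$ be the same expectation with $z_i$ replaced by $z_i-1$, and $a_i'=0$ if $z_i=0$. The martingale $\E_\Q[\phi(N_1)\,|\,\mathcal G_r]$ jumps by $a_i$ at rate $\rho q$, and by $(1-p_r)a_i'$ at rate $\lambda_i$. Its variance is at most $1/4$, so
\begin{equation}\label{eq:var}
\int_0^1\E_\Q\sum_i\big(\rho q\,a_i^2+q^2\lambda_i\,a_i'^2\big)\,dr\le\frac14 .
\end{equation}

By Bayes' formula, $G_i=U\,\E_\Q[a_i\,|\,N_r]$. For bounded $\chi$, the size-bias formula for Poisson variables gives
\[
\rho(1-r)\,\E[(u\chi)(N_1+e_i)\,|\,N_r]=U\,\E_\Q[(N_1-N_r)_i\,\chi(N_1)\,|\,N_r].
\]
Apply this with $\chi=1$ and with $\chi(\cdot+e_i)=D_i\phi$. On the right, condition on $\mathcal G_r$ and size-bias the Poisson and binomial parts. Since $z_ip_r=(1-r)\lambda_i$, we get
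\[
\rho U_i^+=U\,\E_\Q[\rho q+\lambda_i\,|\,N_r],\qquad\rho G_i^+=U\,\E_\Q[\rho q\,a_i+\lambda_ia_i'\,|\,N_r].
\]
By the Cauchy--Schwarz inequality,
\[
\rho\Big(\frac{G_i^2}U+\frac{(G_i^+)^2}{U_i^+}\Big)\le U\,\E_\Q\big[\rho(1+q)a_i^2+\lambda_ia_i'^2\,\big|\,N_r\big].
\]
With \eqref{eq:GG} and \eqref{eq:var}, this gives $\mathcal I_2\le1/(2q^2)$. We conclude by \eqref{eq:IJ}, since $\log(\eta/4)\ge\frac13\log\eta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:mmi}]
Since $\psi_n$ is non-increasing on $[16,\infty)$, it suffices to bound $S_s(t)$. Let $K=\lceil8e^s\log(nt)\rceil$. Write a density $f$ as $f_1+f_2$, where $f_1$ is its restriction to $\{0,\dots,K\}^n$.

Let $D=\{x:\max_ix_i\ge pK/2\}$. Chernoff's bounds give $\mu(D)\le ne^{2\rho-pK/2}\le e^{2\rho}t^{-4}$. They also give $\nu^y(D^c)\le e^{-pK/8}\le1/t$ whenever $\max_iy_i>K$. Hence
\[
t\,\mu(\{P_sf_2\ge t/2\})\le t\mu(D)+2\int_{D^c}P_sf_2\,d\mu\le e^{2\rho}t^{-3}+2t^{-1}.
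\]
If $f_1\neq0$, apply Proposition \ref{prop:K} to $f_1/\int f_1d\mu$ with $\eta=t/2$. Since $\log R$ is at most a constant times $\log\log(nt)$, and $S_s\leq1$, the bound follows.
\end{proof}

\subsection{Absence of a dimension free bound}

The semi-group sends $\pi_\lambda$ to $\pi_{\lambda p+\rho q}$. So every product of mixtures of laws $\pi_\lambda$ with $\lambda\ge\rho$ has the form $(P_sf)\mu$ for some density $f$. We use such a product to plant a few queues of a length that is rare under $\mu$, without visibly changing the numbers of shorter queues.

\begin{prop}\label{prop:low}
Fix $\tau\in(1,2]$. Let $j=\lfloor\sqrt{\log n}\rfloor$, let $t>1$ satisfy $\log(2t)\le j^{1/8}$, and let $m=\lceil16\log(\tau t)/\log j\rceil$. As $n\to\infty$, uniformly in such $t$ and in $s$,
\[
S_s(t)\ge(1-o(1))\frac{m^me^{-m}}{\tau\,m!}.
\]
\end{prop}

\begin{proof}
Write $\pi=\pi_\rho$. Define $R>1$ by $R^me^{-m+m/R}=\tau t$. Then $R\le ej^{1/16}$, so $m,R\le j^{1/8}$ for large $n$. Set
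\[
z=j^{3/4},\qquad g(k)=(R-1)z^{k-j},\qquad Z=1+\int g\,d\pi,\qquad N=\Big\lceil\frac m{R\pi(j)}\Big\rceil .
\]
Since $\log(1/\pi(j))\sim j\log j$, we have $N\le n$ for large $n$. Both $\pi(j)$ and $Z-1=(R-1)z^{-j}e^{\rho(z-1)}$ decay faster than any power of $j$. The measure $(1+g)\pi/Z$ is a mixture of $\pi_\rho$ and $\pi_{\rho z}$. Hence
\[
u(x)=\prod_{i\le N}\frac{1+g(x_i)}Z
\]
equals $P_sf$ for some density $f$. Using $\pi(j\pm k)\le\pi(j)(\rho/j)^{\pm k}$, we find
\begin{gather}
N\sum_{k>j}(1+g(k))\pi(k)\le NR\pi(j)\sum_{k\ge1}\Big(\frac{\rho z}j\Big)^k=O(j^{-1/8}),\label{eq:above}\\
N\sum_{k<j}g(k)^2\pi(k)\le NR^2\pi(j)\sum_{k\ge1}\Big(\frac j{\rho z^2}\Big)^k=O(j^{-1/4}).\label{eq:below}
\end{gather}

Let $E$ be the event that exactly $m$ of the first $N$ coordinates equal $j$ and that the other $N-m$ are smaller than $j$. A given coordinate equals $j$ with probability $\pi(j)$ under $\mu$, and with probability $R\pi(j)/Z$ under $u\mu$. By \eqref{eq:above} and the multinomial formula,
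\[
\mu(E)\sim\frac{(m/R)^me^{-m/R}}{m!},\qquad\int_Eu\,d\mu\sim\frac{m^me^{-m}}{m!}.
\]
So the mean $\bar u$ of $u$ under $\mu(\cdot\,|\,E)$ satisfies $\bar u\sim\tau t$.

Condition further on the positions of the $m$ coordinates equal to $j$. Then $u/\bar u$ is a product of $N-m$ independent copies of $(1+g)/\E(1+g)$, under the law $\pi(\cdot\,|\,[0,j))$. By \eqref{eq:below} its second moment is $1+o(1)$. Chebyshev's inequality now gives $\mu(\{u\ge t\})\ge(1-o(1))\mu(E)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:mmi}]
For fixed $t$ and large $n$ we have $m=1$. Letting $\tau\to1$ gives $\liminf_nS_s(t)\ge1/e$.

Now take $\tau=2$ and $t\ge16$, and recall that $m!\le3m^{m+1/2}e^{-m}$. If $n\ge n_0(\rho)$ and $\log(2t)\le j^{1/8}$, Proposition \ref{prop:low} gives $S_s(t)\ge1/(7\sqrt m)\ge c_1\psi_n(t)$.

In the remaining cases, $\log\log(nt)$ is at most a constant times $\log\log t$, and the one-dimensional example of \cite{GLMRS23} suffices. For an integer $k\ge\rho$, let $u(x)=\pi_k(x_1)/\pi_\rho(x_1)$ and $t_k=e^{\rho-k}(k/\rho)^k$. Then
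\[
S_s(t_k)\ge t_k\pi_\rho(k)=\pi_k(k)\ge\frac1{3\sqrt k}\qquad\text{when }t_k>1 .
\]
The least such $k$ with $t_k\ge t$ is $O(\log t/\log\log t)$, which completes the proof.
\end{proof}

\section{Laguerre semi-groups}\label{sec:lag}

\subsection{Setting and main result}

For $a\in(0,\infty)^n$ and $b>0$, let $\gamma_{a,b}$ be the probability measure on $(0,\infty)^n$ with density proportional to $\prod_ix_i^{a_i-1}e^{-bx_i}$. Fix $\alpha\in(0,\infty)^n$. The operator
\[
L=\sum_i\big(x_i\partial_i^2+(\alpha_i-x_i)\partial_i\big)
\]
is reversible for $\mu=\gamma_{\alpha,1}$, with carr\'e du champ $\Gamma(g)=\sum_ix_i(\partial_ig)^2$.

\begin{thm}\label{thm:lag}
Let $\alpha_*=\min(1,\alpha_1,\dots,\alpha_n)$. Every density $f$ satisfies
\[
\mu(\{P_sf\ge t\})\le\frac6{\sqrt{\alpha_*(1-e^{-s})}}\;\frac1{t\sqrt{\log t}},\qquad s>0,\ t>1.
\]
\end{thm}

When all the $2\alpha_i$ are integers, the process is an image of an Ornstein--Uhlenbeck process, and a bound of this form follows from the Gaussian case \cite{Leh16,Sha26}.

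\begin{rem}
The dependence on $t$ and $s$ is optimal for $n=1$. Let $q=1-e^{-s}$ and start the process near $e^sx$. By the asymptotics of the Bessel kernel, its Lebesgue density at time $s$ on $[x,x+1]$ is equivalent to $(4\pi qx)^{-1/2}$ as $x\to\infty$. This gives $S_s(t)\ge c(q\log t)^{-1/2}$ for large $t$, with $c>0$ universal. We do not claim that the dependence on $\alpha_*$ is optimal.
\end{rem}

Write $\pi_x=\bigotimes_i\pi_{x_i}$. Expanding the Bessel function in the Laguerre kernel (see \cite[Section 4]{GLMRS23}) gives
\begin{equation}\label{eq:kernel}
P_rF(x)=\sum_{j\in\N^n}\pi_{\lambda x}(j)\widehat F(j),\qquad\widehat F(j):=\int F\,d\gamma_{\alpha+j,1+\lambda},\qquad\lambda:=\frac1{e^r-1}.
\end{equation}
We will also use the elementary identities
\begin{equation}\label{eq:gamma}
\gamma_{a+e_i,b}(dy)=\frac{by_i}{a_i}\gamma_{a,b}(dy),\qquad\int F\,d\gamma_{a+e_i,b}-\int F\,d\gamma_{a,b}=\frac1b\int\partial_iF\,d\gamma_{a+e_i,b}.
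\end{equation}

\subsection{The regularization effect}

Put $b=1/(1-e^{-s})$. By \eqref{eq:kernel} and reversibility, $(P_sf)\mu$ is a mixture of the laws $\gamma_{\alpha+k,b}$, $k\in\N^n$. By approximation in $\mathbb L^1(\mu)$, it suffices to prove the bound for densities $u$ such that $u\mu$ is a finite mixture of this kind.

Such a $u$ is smooth and rapidly decreasing on $[0,\infty)^n$. By \eqref{eq:kernel} and \eqref{eq:gamma}, $P_r$ preserves smooth functions with bounded derivatives on $[0,\infty)^n$. Integrating such functions by parts produces no boundary term. So Lemma \ref{lem:dual} holds here, with the same proof. Let $w$ and $\phi$ be as in Section \ref{ss:dual}.

\begin{lem}\label{lem:lag}
We have $\displaystyle\mathcal I:=\int_0^\infty\!\!\int\frac{\Gamma(P_rw)}{P_ru}\,d\mu\,dr\le\frac b{4\alpha_*}$.
\end{lem}

\begin{proof}
Draw $k$ according to the weights of the mixture, and then $X$ with law $\gamma_{\alpha+k,b}$. Thus $X$ has law $u\mu$. Given $(k,X)$, let $(N_\lambda)_{\lambda\ge0}$ have independent coordinates that are Poisson processes of rates $X_i$. Let $\mathcal G_\lambda$ be generated by $k$ and by $N$ up to time $\lambda$, and put
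\[
J(\lambda)=\E\sum_i\frac{\E[X_i\partial_i\phi(X)\,|\,\mathcal G_\lambda]^2}{\E[X_i\,|\,\mathcal G_\lambda]} .
\]
Since $(x,y)\mapsto x^2/y$ is convex, $J$ is non-decreasing.

Given $\mathcal G_\lambda$, the law of $X$ is $\gamma_{\alpha+k+N_\lambda,b+\lambda}$, and the $i$-th coordinate of $N$ jumps at rate $\E[X_i\,|\,\mathcal G_\lambda]$. By \eqref{eq:gamma}, the martingale $\E[\phi(X)\,|\,\mathcal G_\lambda]$ then jumps by
\[
\frac1{b+\lambda}\,\frac{\E[X_i\partial_i\phi(X)\,|\,\mathcal G_\lambda]}{\E[X_i\,|\,\mathcal G_\lambda]} .
\]
Its variance is at most $1/4$, so
\begin{equation}\label{eq:J}
\int_0^\infty\frac{J(\lambda)}{(b+\lambda)^2}\,d\lambda\le\frac14 .
\end{equation}

Now fix $r$, and let $\lambda$ be as in \eqref{eq:kernel}. Given $N_\lambda=j$ only, the law of $X$ is $u\,\gamma_{\alpha+j,1+\lambda}/\widehat u(j)$. Moreover $\P(N_\lambda=j)=\widehat u(j)\int\pi_{\lambda x}(j)\,d\mu(x)$. Set
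\[
A_i(j)=\E[X_i\partial_i\phi(X)\,|\,N_\lambda=j],\qquad B_i(j)=\E[X_i\,|\,N_\lambda=j].
\]
From \eqref{eq:kernel}, \eqref{eq:gamma} and $\partial_iw=u\,\partial_i\phi$ we get
\begin{gather*}
\partial_iP_rw(x)=\lambda\sum_j\pi_{\lambda x}(j)\,\widehat u(j)\,\frac{A_i(j)}{\alpha_i+j_i},\\
P_ru(x)\ge\sum_j\pi_{\lambda x}(j+e_i)\,\widehat u(j+e_i)=\lambda(1+\lambda)x_i\sum_j\pi_{\lambda x}(j)\,\widehat u(j)\,\frac{B_i(j)}{(j_i+1)(\alpha_i+j_i)} .
\end{gather*}
Since $(j_i+1)/(\alpha_i+j_i)\le1/\alpha_*$, the Cauchy--Schwarz inequality gives
\[
\frac{x_i(\partial_iP_rw(x))^2}{P_ru(x)}\le\frac\lambda{\alpha_*(1+\lambda)}\sum_j\pi_{\lambda x}(j)\,\widehat u(j)\,\frac{A_i(j)^2}{B_i(j)} .
\]
Sum over $i$ and integrate against $\mu$. By convexity again, the result is at most $\lambda J(\lambda)/(\alpha_*(1+\lambda))$. Finally $dr=-d\lambda/(\lambda(1+\lambda))$ and $b\ge1$, so
\[
\alpha_*\mathcal I\le\int_0^\infty\frac{J(\lambda)}{(1+\lambda)^2}\,d\lambda\le\int_0^\infty\frac{J(b\lambda)}{(1+\lambda)^2}\,d\lambda=b\int_0^\infty\frac{J(\lambda)}{(b+\lambda)^2}\,d\lambda .
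\]
We conclude by \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
By Markov's inequality we may assume $t\ge4$. Apply Lemma \ref{lem:dual} with $\eta=t/2$ and $m=\log\eta\ge\frac12\log t$, and let $T\to\infty$. By ergodicity, the first term of \eqref{eq:dual1} tends to $\varepsilon\theta(1)\le\varepsilon$. By the Cauchy--Schwarz inequality and \eqref{eq:dual2}, the second term is at most $2\sqrt{m\mathcal I}$. Lemma \ref{lem:lag} therefore gives
\[
(m-2)\varepsilon\le\sqrt{mb/\alpha_*}.
\]
So $\varepsilon\le2\sqrt{b/(\alpha_*m)}$ if $m\ge4$, and the same bound holds for $m<4$ because $\varepsilon\le1$. Since $t\mu(\{u\ge t\})\le2\varepsilon$ and $4\sqrt2<6$, the proof is complete.
\end{proof}

\end{document}
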